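\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\varepsilon}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\fact}[2]{\par\medskip(#1) #2\par\medskip}

\begin{document}

\title[Demushkin groups and valued fields]{Short proofs of Chipchakov's theorems on Demushkin groups and maximal $p$-extensions of valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Chipchakov's theorem that, when the Galois group of the maximal $p$-extension of a field is a Demushkin group of finite rank $\ge 3$, each of its decomposition groups is trivial or the whole group. No assumption is made on roots of unity, on the height of the valuation or on the residue characteristic. The proof does not use the structure theorems for the Galois groups of $p$-Henselian fields. These are proved afterwards by the same methods, with a correction in the abelian case.
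\end{abstract}

\maketitle

\section{\bf Introduction and statements of the main results}

Fix a prime number $p$. For a field $E$, let $E(p)$ be its maximal $p$-extension in a separable closure $E_{\rm sep}$, and let $\G_E(p)$ be the Galois group of $E(p)/E$. The rank $r(P)$ of a pro-$p$-group $P$ is the dimension of $H^1(P,\F_p)$, and we put $r(E)=r(\G_E(p))$. A pro-$p$-group $P$ of finite rank is a Demushkin group if $H^2(P,\F_p)$ has order $p$ and the cup product on $H^1(P,\F_p)$ is nondegenerate. In characteristic $\ne p$, $\ep$ denotes a primitive $p$-th root of unity. The following results are classical (see \cite{S1}, Ch.~II, 2.2 and 5.6):

\fact{1.1}{If $\ch(E)=p$, then $\G_E(p)$ is a free pro-$p$-group. If $[L:\Q_p]=n<\infty$, then $\G_L(p)$ is a Demushkin group of rank $n+2$ when $\ep\in L$, and is free of rank $n+1$ when $\ep\notin L$.}

\noindent The Demushkin groups occurring in (1.1) are called standardly admissible.

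Let $(K,v)$ be a valued field, with valuation ring $O_v$, value group $v(K)$ and residue field $\widehat K$. We fix a prolongation of $v$ to $K_{\rm sep}$, also written $v$, and denote by $K^h$ the corresponding Henselization. One calls $v$ $p$-Henselian if it has only one prolongation to $K(p)$. Suppose that $\ch(K)=0$ and $\ch(\widehat K)=p$. Let $C$ be the smallest isolated (i.e.\ convex) subgroup of $v(K)$ containing $v(p)$. If $\ep\notin K^h$, put $\Delta=C$. If $\ep\in K^h$, let $\Delta$ be the smallest isolated subgroup containing all $v(\ep-c)$ with $c\in O_v$, $c\ne\ep$; taking $c=1$ shows that $C\subseteq\Delta$. These are the groups $G(K)$ and $\Delta(v)$ of Chipchakov \cite{Ch1}. Our purpose is to give simpler proofs of the main results of that paper, whose numbering we keep.

\begin{theo}
Let $(K,v)$ be $p$-Henselian with $\ch(K)=0$, $\ch(\widehat K)=p$ and $0<r(K)<\infty$. Then $\widehat K$ is perfect, and:

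{\rm (i)} If $\ep\notin K^h$ or $\Delta=p\Delta$, then $\G_K(p)$ is free. The converse holds unless $\G_K(p)\cong\Z_p$.

{\rm (ii)} Let $\kappa\ge1$. If $C=pC$, $\ep\in K^h$ and $|\Delta/p\Delta|=p^\kappa$, then $\G_K(p)\cong\Z_p^\kappa\rtimes\Psi$ with $\Psi$ free. The converse holds unless $\G_K(p)$ is abelian.
\end{theo}

The two exceptions are not mentioned in \cite{Ch1}. Remark 6.2 shows that they are necessary and describes the abelian case.

\begin{theo}
Let $(K,v)$ be $p$-Henselian with $\ch(K)=0$, $\ch(\widehat K)=p$ and $C\ne pC$. Then $r(K)$ is finite exactly when $\widehat K$ is finite, $C$ is cyclic, and either $\ep\notin K^h$ or $\Delta/p\Delta$ is finite. In that case, the following are equivalent for each $\kappa\ge1$:

{\rm (i)} $\G_K(p)\cong\Z_p^{\kappa-1}\rtimes\Psi$ for a standardly admissible Demushkin group $\Psi$;

{\rm (ii)} $\ep\in K^h$ and $|\Delta/p\Delta|=p^\kappa$.

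\noindent Moreover, $\G_K(p)$ is then a Demushkin group exactly when $\ep\in K^h$ and $\Delta/C$ is $p$-divisible.
\end{theo}

The decomposition groups of $\G_E(p)$ are the stabilizers of the valuation rings of $E(p)$. Our principal object is the following theorem.

\begin{theo}
Let $E$ be a field such that $\G_E(p)$ is a Demushkin group of finite rank $\ge3$. Then each decomposition group of $\G_E(p)$ is trivial or equal to $\G_E(p)$. Equivalently, if a Krull valuation $w$ of $E$ is not $p$-Henselian, then every Henselization of $(E,w)$ in $E_{\rm sep}$ contains $E(p)$.
\end{theo}

Theorems 1.1 and 1.2 extend results of Pop (\cite{Pop}, (2.7)) and of Efrat \cite{E1}, who treats fields containing $\ep$. A recent account of Pop's lemma is given in \cite{GKS}. The closest predecessor of Theorem 1.3 is \cite{E2}, Theorem 6.3, which assumes that $\ep\in E$ and restricts the value group and the decomposition field. The fields whose group is Demushkin of rank exactly $3$ have recently been determined (see \cite{KS} and \cite{MTT}). In full generality, the only earlier proof of Theorem 1.3 known to us is the one in \cite{Ch1}.

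That proof relies on the freeness result underlying Theorem 1.1, on the theorems of Merkur'ev--Suslin and Grunwald--Wang, on Labute's theorem on subgroups of infinite index, and on results about quasilocal fields. It also treats several types of value groups separately. We keep from \cite{Ch1}, Sect.~7, the idea of approximating solutions of norm equations, but use it only to show that a proper decomposition group lies in the Frattini subgroup. This needs just one extension $F/E$ of degree $p$ in which $w$ splits. After passing to a residue field, either $E$ is dense in a suitable $F$, and the assertion follows by linear algebra, or the character of $F/E$ is orthogonal to all characters, which is impossible. Applying the result to an open subgroup gives Theorem 1.3.

Throughout, subgroups of profinite groups are closed and homomorphisms are continuous. A character is a homomorphism to $\F_p$, and equivalent valuations are identified. No result of \cite{Ch1} is used.

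Section 2 collects standard facts and three lemmas. Section 3 contains a counting argument for Henselian fields of height $1$, and Section 4 proves Theorem 1.3. Sections 5 and 6 are needed only for Theorems 1.1 and 1.2.

\section{\bf Preliminaries on Demushkin groups, valuations and cohomology}

We need the following properties of pro-$p$-groups (see \cite{S1}, Ch.~I, 4.2 and 4.5, and \cite{NSW}, Ch.~III, Sect.~9):

\fact{2.1}{Let $P$ be free of finite rank $\ge2$, or a Demushkin group of rank $\ge3$. Its cohomological dimension $\delta$ is $1$ or $2$, respectively. Every open subgroup $U$ is of the same kind, and $r(U)-\delta=[P:U](r(P)-\delta)$.}

\noindent They have a well-known consequence.

\begin{lemm}
A group $P$ as in {\rm (2.1)} has no abelian normal subgroup $T\ne1$.
\end{lemm}

\begin{proof}
Such a $T$ has cohomological dimension $\le2$, so it is $\Z_p$ or $\Z_p^2$. Choose an open subgroup $U$ of $P$ with $n=[UT:U]\ge4$. Since $U/(U\cap T)\cong UT/T$, we have $r(U)\le2+r(UT)$. But (2.1) gives $r(U)-r(UT)=(n-1)(r(UT)-\delta)\ge3$.
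\end{proof}

For valuation theory we refer to \cite{EP} and \cite{E3}. Let $(E,w)$ be a valued field. The fixed field of the decomposition group of $w$ in $\G_E(p)$ is $E(p)\cap E^h$. If $w$ has height $1$, then $E$ is dense in $E^h$. We also use the following facts.

\fact{2.2}{The prolongations of $w$ to a Galois extension are conjugate. Each of them has exactly one coarsening above a given coarsening $w'$ of $w$, and all prolongations of $w'$ arise in this way. In particular, coarsenings of $p$-Henselian valuations are $p$-Henselian.}

\fact{2.3}{In a finite extension of $E$, one can prescribe the residues of an element at all prolongations of $w$. If these are nontrivial and pairwise independent, i.e.\ no two have a common nontrivial coarsening, one can prescribe the element at all of them to any given precision.}

For the rest of this Section, fields have characteristic $\ne p$. Write $H^i(E)$ for the cohomology of the absolute Galois group with coefficients in $\F_p$, and $\alpha_F$ for the restriction of a class $\alpha$ to an extension $F$. Then $H^1(E)$ is the character group of $\G_E(p)$. As $H^1(E(p))=0$, inflation embeds $H^2(\G_E(p),\F_p)$ in $H^2(E)$. If $\ep\in E$, the Kummer map $a\mapsto(a)$ identifies $E^*/E^{*p}$ with $H^1(E)$. In this case $(a)\cup(1-a)=0$, and $(a)\cup\beta=0$ if and only if $a$ is a norm from the cyclic extension defined by $\beta$ (see \cite{S2}, Ch.~XIV).

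In general, put $E'=E(\ep)$ and $m=[E':E]$, a divisor of $p-1$. For $a\in E'^*$, define
$$\langle a\rangle=m^{-1}\cores_{E'/E}(a)\in H^1(E).$$
The algebra $E'\otimes_EE^h$ is the product of the Henselizations of $E'$ at the prolongations of $w$. Kummer classes on its factors are formed with the image of $\ep\otimes1$. Since corestriction commutes with base change and satisfies the projection formula, we have:

\fact{2.4}{(i) If $(a)$ and $\alpha\in H^1(E^h)$ agree on every factor of $E'\otimes_EE^h$, then $\langle a\rangle_{E^h}=\alpha$.\par
(ii) If $\beta\in H^1(E)$ and $(a)\cup\beta_{E'}=0$, then $\langle a\rangle\cup\beta=0$.}

The next lemma is our main tool. For $\beta=0$, it is a familiar easy case of the Grunwald--Wang theorem.

\begin{lemm}
Let $w$ be nontrivial, and let $F$ be an intermediate field of $E^h/E$ in which $E$ is dense. Let $\alpha\in H^1(F)$ and $\beta\in H^1(E)$ satisfy $\alpha\cup\beta_F=0$. Then there is $\alpha'\in H^1(E)$ with $\alpha'_{E^h}=\alpha_{E^h}$ and $\alpha'\cup\beta=0$.
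\end{lemm}

\begin{proof}
Let $B/E'$ be the extension of degree $1$ or $p$ defined by $\beta_{E'}$, and let $N$ be its norm map. By the norm criterion, there is a unit $y$ of $B\otimes_EF$ such that $\alpha=(Ny)$ on every factor of $E'\otimes_EF$. Write $y$ in an $E$-basis of $B$, and replace its coordinates by nearby elements of $E$, obtaining $y'\in B$. The norm is polynomial in the coordinates. Hence we can make $w(Ny'/Ny-1)>2w(p)$ in every factor of $E'\otimes_EE^h$. By Hensel's lemma, $Ny'/Ny$ is then a $p$-th power in every factor. By (2.4), $\alpha'=\langle Ny'\rangle$ has both properties.
\end{proof}

Only the first case of the following corollary is used for Theorem 1.3.

\begin{coro}
Let $v$ be a nontrivial $p$-Henselian valuation of $K$. Suppose that {\rm (i)} $v$ has height $1$, or {\rm (ii)} $\ch(\widehat K)\ne p$ and $\ep$ is a limit of elements of $K$. Then restriction is an isomorphism $\G_{K^h}(p)\cong\G_K(p)$.
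\end{coro}

\begin{proof}
Put $\Omega=K(p)$. As $\Omega\cap K^h=K$ and $\Omega K^h=\Omega^h$, it suffices to show that $H^1(\Omega^h)=0$. In case (i), let $F=\Omega^h$. In case (ii), $\ep\in K^h$ and $(\Omega^h)^*=\Omega^*(\Omega^h)^{*p}$ by Hensel's lemma, and we let $F=\Omega(\ep)$. In both cases $\Omega$ is dense in $F$, and $H^1(F)$ maps onto $H^1(\Omega^h)$. By Lemma 2.2 with $\beta=0$, so does $H^1(\Omega)=0$.
\end{proof}

\begin{lemm}
Let $(K,v)$ be $p$-Henselian with $\ch(\widehat K)\ne p$. Then the residue field of $K(p)$ is $\widehat K(p)$, and the natural map $\G_K(p)\to\G_{\widehat K}(p)$ is surjective with abelian kernel. The kernel is trivial if $\widehat K$ has no primitive $p$-th root of unity.
\end{lemm}

\begin{proof}
Put $\Omega=K(p)$. By ramification theory (\cite{E3}, Ch.~16), $\widehat\Omega/\widehat K$ is Galois with group $\G_K(p)/T$, where $T$ is the inertia group. The ramification group is trivial because $\ch(\widehat K)\ne p$, so $T$ embeds in ${\rm Hom}(v(\Omega)/v(K),\widehat\Omega^*)$. Thus $T$ is abelian. If $T\ne1$, then $\widehat\Omega$, and hence $\widehat K$, has a primitive $p$-th root of unity.

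It remains to show that each $\alpha\in H^1(\widehat\Omega)\subseteq H^1(\Omega^h)$ is zero. On each factor of $\Omega(\ep)\otimes_\Omega\Omega^h$, $\alpha$ is the Kummer class of a unit, and the class of a unit depends only on its residue. By (2.3), some $a\in\Omega(\ep)$ has all these residues. By (2.4)(i), $\alpha$ is the restriction of $\langle a\rangle\in H^1(\Omega)=0$.
\end{proof}

\section{\bf Henselian fields of height $1$}

In this Section, $(K,v)$ is Henselian with $\ch(K)=0$, $v(K)\subseteq\mathbb R$ and $v(p)=1$. Put $K'=K(\ep)$, $m=[K':K]$, $\lambda=\ep-1$ and $e=v(\lambda^p)=p/(p-1)$. We write $x\sim y$ if $v(x/y-1)>0$. The binomial formula gives:

\fact{3.1}{If $v(z)<e/p$, then $(1+z)^p-1\sim z^p$. Otherwise $v((1+z)^p-1)\ge e$.}

For $\sigma\in{\rm Gal}(K'/K)$, choose positive integers $s_\sigma$ and $n_\sigma$ with $\sigma\ep=\ep^{s_\sigma}$ and $ms_\sigma n_\sigma\equiv1\pmod p$. For $y\in K'$, put
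$$\Pi(y)=\prod_\sigma(1+\sigma y)^{n_\sigma},\qquad Q(y)=\sum_\sigma n_\sigma\,\sigma y.$$
The conjugate of a Kummer class $(a)$ by $\sigma$ is $s_\sigma^{-1}(\sigma a)$, and corestriction followed by restriction is the sum of the conjugates. Also $\sigma\lambda^p\sim s_\sigma^p\lambda^p\sim s_\sigma\lambda^p$. Therefore:

\fact{3.2}{If $v(y)>0$, then $\langle1+y\rangle_{K'}=(\Pi(y))$ and $v(\Pi(y)-1-Q(y))\ge2v(y)$. The map $Q$ is $K$-linear, and $Q(\lambda^p)\sim\lambda^p$.}

Products of this kind go back to Albert. The following count of principal units is in the manner of \cite{Pop}, (2.7), and \cite{Ch1}, Sect.~4, but treats the value group and the residue field at once.

\begin{lemm}
Suppose that $r(K)<\infty$, and that $\widehat K$ is infinite or $v(K)$ is not cyclic. Then $v(K)=pv(K)$ and $\widehat K$ is perfect. Moreover, every class in $H^1(K')$ has the form $(1+y)$ with $v(y)>0$.
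\end{lemm}

\begin{proof}
Let $a\in K$ with $-1\le v(a)<0$. Choose an infinite sequence $c_i\in K$ with
$$0\le pv(c_i)<-v(a),\qquad v(c_i-c_j)=\min\{v(c_i),v(c_j)\}\quad(i\ne j).$$
If $\widehat K$ is infinite, take units with distinct residues. Otherwise $v(K)$ is dense in $\mathbb R$, and we take elements with distinct small positive values.

Put $y_i=\lambda^pc_i^pa$. Then $0<v(y_i)<e$, and $\Pi(y_i)-1\sim y_i$ by (3.2). As $H^1(K)$ is finite, $\langle1+y_i\rangle=\langle1+y_j\rangle$ for some $i\ne j$. Hence $\Pi(y_i)/\Pi(y_j)=(1+z)^p$ with $z\in K'$, and
$$(1+z)^p-1\sim y_i-y_j\sim\lambda^p(c_i-c_j)^pa.$$
The right side has value $<e$, so (3.1) shows that $a\sim b^p$ for some $b\in K'$. Taking norms and using $p\nmid m$, we get the same relation with some $b\in K$.

The elements $a$ considered include $1/p$, and they generate $K^*$. So every element of $K^*$ is a $p$-th power times a principal unit. This is equivalent to $v(K)=pv(K)$ together with the perfectness of $\widehat K$. Both properties pass to the finite extension $K'$, which gives the last assertion.
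\end{proof}

\section{\bf Decomposition groups: proof of Theorem 1.3}

We first show that a proper decomposition group lies in the Frattini subgroup.

\begin{prop}
Let $G=\G_E(p)$ be a Demushkin group of finite rank $\ge3$, and let $D\ne G$ be the stabilizer of a valuation ring $O$ of $E(p)$. Then every character of $G$ vanishes on $D$.
\end{prop}

\begin{proof}
By (1.1), $\ch(E)\ne p$. Let $R$ be the ring generated by the $G$-conjugates of $O$. The rings $R$ and $R[1/p]$ contain $O$ and are $G$-stable, so they are valuation rings whose restrictions to $E$ are $p$-Henselian. Let $k$ be the residue field of $R[1/p]\cap E$. As $\ch(k)\ne p$, Lemmas 2.4 and 2.1 show that $R[1/p]$ has residue field $k(p)$ and that $G\to\G_k(p)$ is an isomorphism. The ring $O$ is the preimage of a valuation ring of $k(p)$, which therefore has the same stabilizer $D$. Replacing $E$ by $k$, we may assume that
$$R[1/p]=E(p).$$
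Let $w$ be the valuation of $E$ with ring $O\cap E$, and fix its prolongation to $E_{\rm sep}$ compatibly with $O$. It is nontrivial, since $D\ne G$.

\medskip
{\it Step 1: $R=E(p)$.} Suppose not. Then $p$ has positive value at $R$, and the multiples of this value are cofinal. Dividing by the largest isolated subgroup not containing it, we obtain a $p$-Henselian coarsening $v$ of $w$, of height $1$ and residue characteristic $p$. In particular, $\ch(E)=0$.

Choose a character $\chi\ne0$ of $G$ vanishing on $D$, and let $F/E$ be the extension it defines. The $p$ prolongations of $w$ to $F$ all refine the unique prolongation of $v$. So they induce $p$ distinct valuations on the residue field of $(F,v)$, which ${\rm Gal}(F/E)$ permutes transitively. Hence this residue field is infinite, and ${\rm Gal}(F/E)$ acts faithfully on it, i.e.\ $F/E$ is inertial at $v$.

Let $K$ be the Henselization of $(E,v)$. Then $\widehat K$ is infinite and $\G_K(p)\cong G$ by Corollary 2.3, so Lemma 3.1 applies. It shows that every class in $H^1(K')$ comes from a principal unit $u$. Such a $u$ is a norm from the inertial extension $FK'/K'$: apply Hensel's lemma to $N(1+X\theta)-u$, where $\theta$ is integral of trace $1$. Thus $\alpha\cup\chi_K$ vanishes over $K'$, and hence over $K$, for all $\alpha\in H^1(K)$. As $\chi_K\ne0$, this contradicts the nondegeneracy of the cup product.

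\medskip
{\it Step 2: $E$ is dense in a cyclic extension $F\subseteq E^h$ of degree $p$.} The rings $O'$ with $O\subseteq O'\subsetneq E(p)$ form a chain, and by (2.2) so do their stabilizers. By Step 1, none of the stabilizers is $G$. Since $G$ has only finitely many maximal subgroups, one of these contains them all. Let $F\subseteq E^h$ be its fixed field. Every nontrivial coarsening of $w$, including $w$ itself, then has $p$ prolongations to $F$. By (2.2), the prolongations of $w$ to $F$ are therefore pairwise independent. Given $x\in F$, use (2.3) to find $y\in F$ close to $x$ at the fixed prolongation and close to $0$ at the others. Then ${\rm Tr}_{F/E}(y)\in E$ is close to $x$.

\medskip
{\it Step 3.} Let $\chi\ne0$ be a character defining the field $F$ of Step 2. Let $W$ be the space of characters vanishing on $D$, that is, the kernel of $H^1(E)\to H^1(E^h)$. Take $\beta\in H^1(E)$ with $W\cup\beta=0$, and any $\alpha\in H^1(E)$. Since $G$ is a Demushkin group, $\alpha\cup\beta=\chi\cup\psi$ for some character $\psi$. Hence $\alpha_F\cup\beta_F=0$. Lemma 2.2 yields $\alpha'\in H^1(E)$ with $\alpha-\alpha'\in W$ and $\alpha'\cup\beta=0$, so
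$$\alpha\cup\beta=(\alpha-\alpha')\cup\beta+\alpha'\cup\beta=0.$$
As $\alpha$ is arbitrary, $\beta=0$. Thus $W$ has zero orthogonal complement in the finite-dimensional space $H^1(E)$, and so $W=H^1(E)$.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Suppose that $D$ is a decomposition group of $G=\G_E(p)$ with $1\ne D\ne G$. We claim that some open subgroup $U\supsetneq D$ has a character which does not vanish on $D$. If $D$ is open, take $U$ with $[U:D]=p$. Its Frattini subgroup has index $\ge p^3$ by (2.1), so it does not contain $D$. If $D$ is not open, take $U=DV$, where $V$ is an open normal subgroup of $G$ not containing $D$. Then any nonzero character of $U/V$ will do.

By (2.1), the fixed field of $U$ satisfies the hypothesis of Proposition 4.1, and $D$ is a proper decomposition group of $U$. This is a contradiction.
\end{proof}

\section{\bf $p$-divisible value groups and free pro-$p$-groups}

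We return to the setting of Section 3. The next result is the essential case of \cite{Ch1}, Proposition 5.1; for $\ep\in K$ it is due to Efrat (\cite{E1}, Proposition 3.4). The plan of moving Kummer representatives towards $1$ and deducing the surjectivity of norms is that of \cite{Ch1}, Sect.~5 (see also \cite{Ch2}, Lemma 3.1). We obtain the representatives by a rescaling argument. The norm computations are replaced by a standard identity for symbols (cf.\ \cite{BK}, Sect.~4).

\begin{prop}
Under the hypotheses of Lemma 3.1, $\G_K(p)$ is a free pro-$p$-group.
\end{prop}

\begin{proof}
For $\alpha\in H^1(K)$, put
$$\ell(\alpha)=\sup\{v(a-1):\ a\in K'^*,\ (a)=\alpha_{K'}\}.$$
By Lemma 3.1, $\ell(\alpha)>0$. If the principal unit $a$ represents $\alpha_{K'}$, then $\ell(\alpha)=\sup_{z\in K'}v(a-(1+z)^p)$. We first prove:

\fact{5.1}{$\ell(\alpha)\ge e$ for all $\alpha\in H^1(K)$.}

Suppose that $s=\ell(\alpha)<e$. Then $s<\min\{2s,1+s/p\}$. So $\alpha_{K'}$ has a representative $1+y$ with $\gamma=v(y)\le s$ so close to $s$ that $t=\min\{2\gamma,1+\gamma/p\}$ exceeds $s$. For nonzero $c\in O_v$, put $\alpha_c=\langle1+c^py\rangle$. For $z\in K'$, compare the two elements
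$$\Pi(c^py)-(1+z)^p\qquad\text{and}\qquad c^pQ(y)-z^p.$$
If $v(z)<\gamma/p$, both have value $pv(z)$, by (3.1). If $v(z)\ge\gamma/p$, their difference has value $\ge t$, by (3.2) and the binomial formula. Taking suprema over $z$, we get
$$\min\{t,\ell(\alpha_c)\}=\min\{t,\,pv(c)+d\},\quad\text{where } d=\sup_{z\in K'}v(Q(y)-z^p).$$
Since $\alpha_1=\alpha$, we have $d=s$. Hence $\ell(\alpha_c)=s+pv(c)$ whenever $pv(c)<t-s$. The $p$-divisible group $v(K)$ is dense in $\mathbb R$, so $\ell$ takes infinitely many values on the finite set $H^1(K)$. This contradiction proves (5.1).

Now let $\alpha,\beta\in H^1(K)$ be nonzero. By (5.1), $\alpha_{K'}=(1-x)$ and $\beta_{K'}=(1-y)$ with $v(x),v(y)>e/2$. The polynomial $\lambda^{-p}((1+\lambda Z)^p-1+xy)$ reduces to $Z^p-Z$, so by Hensel's lemma
$$(1-x)+x(1-y)=1-xy$$
is a $p$-th power in $K'$. Hence $(1-x)\cup(x(1-y))=0$. As $(1-x)\cup(x)=0$, we obtain $\alpha_{K'}\cup\beta_{K'}=0$. So $1-x$ is a norm from $LK'$, where $L/K$ is defined by $\beta$, and $\alpha=\langle1-x\rangle$ is a corestriction from $L$. The finite extensions of $K$ in $K(p)$ also satisfy the hypotheses of Lemma 3.1. We have thus proved:

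\fact{5.2}{If $V\subset U$ are open subgroups of $\G_K(p)$ with $[U:V]=p$, then corestriction maps $H^1(V,\F_p)$ onto $H^1(U,\F_p)$.}

The rest is a standard filtration argument. Let $\sigma$ generate $U/V$, and put $A_i=\F_p[U/V]/(\sigma-1)^i$ for $1\le i\le p$. Multiplication by $\sigma-1$ gives exact sequences $0\to A_i\to A_{i+1}\to A_1\to0$ for $i<p$. By Shapiro's lemma, (5.2) says that $H^1(U,A_p)\to H^1(U,A_1)$ is onto. This map factors through each $H^1(U,A_{i+1})$, so every $H^2(U,A_i)\to H^2(U,A_{i+1})$ is injective. The composite of these injections is the restriction $H^2(U,\F_p)\to H^2(V,\F_p)$. Every class in $H^2(\G_K(p),\F_p)$ vanishes on some open subgroup, which can be reached by steps of index $p$. Therefore $H^2(\G_K(p),\F_p)=0$, and $\G_K(p)$ is free (\cite{S1}, Ch.~I, 4.2).
\end{proof}

\section{\bf Proofs of Theorems 1.1 and 1.2}

We use the classical description of tamely ramified $p$-extensions (cf.\ \cite{E3}, Ch.~22, and \cite{EK}, Sect.~1):

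\fact{6.1}{Let $(M,u)$ be Henselian with $\ch(\widehat M)\ne p$ and $\ep\in M$, and let $\tau=\dim_{\F_p}u(M)/pu(M)$. Then $\G_M(p)\cong\Z_p^\tau\rtimes\G_{\widehat M}(p)$ and $r(M)=\tau+r(\widehat M)$.}

Let $(K,v)$ be $p$-Henselian with $\ch(K)=0$ and $\ch(\widehat K)=p$. For an isolated subgroup $H\supseteq C$ of $v(K)$, let $K_H$ be the residue field of the coarsening with value group $v(K)/H$. It has characteristic $0$, and by Lemma 2.4 the corresponding residue field of $K(p)$ is $K_H(p)$. The valuation induced by $v$ on $K_H$ is therefore $p$-Henselian, since distinct prolongations to $K_H(p)$ would give distinct prolongations of $v$. Its value group is $H$ and its residue field is $\widehat K$. Both theorems follow from the next statement.

\begin{prop}
Put $\Psi=\G_{K_C}(p)$ and $\tau=\dim_{\F_p}\Delta/(C+p\Delta)$. Then $\G_K(p)\cong\Z_p^\tau\rtimes\Psi$ and $r(K)=\tau+r(\Psi)$. Moreover:

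{\rm (a)} If $C$ is cyclic and $\widehat K$ is finite, then $\Psi\cong\G_L(p)$ for a finite extension $L$ of $\Q_p$, and $\ep\in L$ if and only if $\ep\in K^h$.

{\rm (b)} In every other case with $r(\Psi)<\infty$, we have $C=pC$, $\widehat K$ is perfect, and $\Psi$ is free (possibly trivial).
\end{prop}

\begin{proof}
We first show that $\G_K(p)\cong\G_M(p)$, where $M=K_\Delta$. By Lemma 2.4, we may assume that $M$ has a primitive $p$-th root of unity. Then, for some $c\in O_v$, $v(\ep-c)$ exceeds every element of $\Delta$, and in particular $v(p)$. Krasner's lemma gives $\ep\in K^h$, and the definition of $\Delta$ forces $c=\ep$. So $\ep\in K$, whence $\Delta=v(K)$ and $M=K$.

If $\Delta=C$, this proves the first assertion. Suppose that $\Delta\ne C$, and let $u$ be the $p$-Henselian valuation of $M$ with value group $\Delta/C$ and residue field $K_C$. Write $\ep$ also for its residue in $M_{\rm sep}$. By the definition of $\Delta$, the positive values among the $u(\ep-c)$, $c\in M\setminus\{\ep\}$, generate $\Delta/C$ as an isolated subgroup. Newton's step $c\mapsto c-(c^p-1)/(pc^{p-1})$ at least doubles such a value. Hence $\ep$ is a limit of elements of $M$, and the first assertion follows from Corollary 2.3(ii) and (6.1).

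In case (a), let $L$ be the completion of $K_C$, a finite extension of $\Q_p$. It has the same absolute Galois group as the Henselization of $K_C$, so $\Psi\cong\G_L(p)$ by Corollary 2.3(i). If $\ep\in K^h$, its residue lies in an immediate extension of the discretely valued field $K_C$, and hence in $L$. Conversely, if $\ep\in L$, approximate it closely in $K_C$ and lift the approximation to $O_v$. Hensel's lemma then gives a root of the $p$-th cyclotomic polynomial in $K^h$.

In case (b), let $H$ be the largest isolated subgroup of $C$ not containing $v(p)$. The corresponding valuation of $K_C$ has height $1$ and value group $C/H$. Its residue field $k$ carries a valuation with value group $H$ and residue field $\widehat K$. If $k$ were finite and $C/H$ cyclic, then $H=0$ and we would be in case (a). So Corollary 2.3(i) lets us apply Lemma 3.1 and Proposition 5.1 to the Henselization of $K_C$ at this valuation of height $1$. Thus $\Psi$ is free, $C/H$ is $p$-divisible and $k$ is perfect. The last property implies that $H=pH$ and that $\widehat K$ is perfect. Hence $C=pC$.
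\end{proof}

\begin{proof}[Proof of Theorems 1.1 and 1.2]
Since $\Delta/C$ is torsion-free,
$$\dim_{\F_p}\Delta/p\Delta=\tau+\dim_{\F_p}C/pC.$$
Also $\tau=0$ when $\ep\notin K^h$. Proposition 6.1 and (1.1) now give the perfectness of $\widehat K$ and the finiteness criterion of Theorem 1.2. When $r(K)$ is finite, they leave three possibilities:

\fact{6.2}{(i) $\ep\notin K^h$; then $\tau=0$ and $\Psi$ is free.\par
(ii) $\ep\in K^h$ and $C=pC$; then $|\Delta/p\Delta|=p^\tau$ and $\Psi$ is free.\par
(iii) $\ep\in K^h$ and $C\ne pC$; then $|\Delta/p\Delta|=p^{\tau+1}$ and $\Psi$ is a standardly admissible Demushkin group.}

\noindent This proves all implications leading from the valuation to the group.

For the converses, let $P\cong\Z_p^n\rtimes\Phi$ be nonabelian, where $0\le n<\infty$ and $\Phi$ is free of finite rank or a Demushkin group of rank $\ge3$. We claim that $P$ determines $n$ and $\Phi$. If $r(\Phi)\ge2$, Lemma 2.1 shows that $P$ is not solvable and that $\Z_p^n$ is its largest abelian normal subgroup. Otherwise $\Phi\cong\Z_p$, and $P$ is solvable of cohomological dimension $n+1$. This proves the claim.

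In the converses of Theorem 1.1, $\G_K(p)$ is nonabelian by hypothesis. In Theorem 1.2 it is nonabelian by Proposition 6.1(a) and (1.1), and it has rank $\ge3$ unless it is free. In each case, therefore, the assumed form of $\G_K(p)$ determines $\tau$ and $\Psi$, and the required conditions can be read off from (6.2).
\end{proof}

\begin{rema}
If $\G_K(p)$ is abelian of finite rank $r\ge1$, Proposition 6.1 shows that $\Psi$ is trivial or $\Z_p$. Hence $C=pC$, and $\Delta/p\Delta$ has order $p^r$ or $p^{r-1}$, respectively. For an example, let $K=\overline{\Q}_p((t_1))\cdots((t_r))$, and let $v$ be the composite of the natural valuation of height $r$ with the $p$-adic valuation of $\overline{\Q}_p$. Then $\G_K(p)\cong\Z_p^r$, $\ep\in K$, $\Delta=v(K)$ and $|\Delta/p\Delta|=p^r$. The case $r=1$ shows that the exception in Theorem 1.1(i) is necessary. The case $r=2$, $\kappa=1$ does the same for Theorem 1.1(ii).
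\end{rema}

\end{document}
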